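\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A short proof of the rigidity theorem for linearly constrained frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson, Nixon and Tanigawa showed that a looped simple graph with at least $\lfloor d/2\rfloor$ loops at each vertex is independent as a generic linearly constrained framework in $\R^d$, $d\geq 2$, if and only if it is $d$-sparse and contains no $K_{d+2}$. Their proof is a pair of inductions, and uses circuit exchange in the rigidity matroid. We give a direct proof, which needs only Hall's theorem and elementary linear algebra.
\end{abstract}

\maketitle

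\section{Introduction}

A bar-joint framework $(G,p)$ in $\R^d$ places each vertex $v$ of a simple graph $G$ at a point $p_v\in\R^d$ and treats the edges as bars of fixed length. For generic $p$, its rigidity is decided by the rank of a matrix \cite{AR}, but no combinatorial description of this rank is known when $d\geq 3$. More can be said if the joints are also confined to affine subspaces.

We use the model of Cruickshank, Guler, Jackson and Nixon \cite{CGJN}. A \emph{looped simple graph} $G=(V,E,L)$ consists of a simple graph $(V,E)$ and a set $L$ of loops, with any number of loops allowed at a vertex. Loops are not counted as edges. A \emph{linearly constrained framework} $(G,p,q)$ in $\R^d$ has a point $p_v\in\R^d$ for each vertex $v$ and a normal vector $q_\ell\in\R^d$ for each loop $\ell$. Its \emph{infinitesimal motions} are the solutions $\dot p:V\to\R^d$ of
\begin{align*}
(p_u-p_v)\cdot(\dot p_u-\dot p_v)&=0 &&\text{for each edge $uv$,}\\
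q_\ell\cdot\dot p_v&=0 &&\text{for each vertex $v$ and each loop $\ell$ at $v$.}
\end{align*}
The matrix of this system is the \emph{rigidity matrix} $R(G,p,q)$. It has one row for each edge or loop and $d$ columns for each vertex. When there are no loops we omit $q$.

A framework is \emph{generic} if the coordinates of $p$ and $q$ are algebraically independent over $\bQ$. The minors of the rigidity matrix are integer polynomials in these coordinates, so \emph{every submatrix attains its maximum rank at every generic framework}. We call $G$ \emph{independent} in $\R^d$ if the generic rank of $R(G,p,q)$ is $|E|+|L|$, and \emph{rigid} in $\R^d$ if it is $d|V|$.

The graph $G$ is \emph{$k$-sparse} if each $X\subseteq V$ induces at most $k|X|$ edges and loops, and \emph{$k$-tight} if in addition $|E|+|L|=k|V|$. It is \emph{$K_k$-free} if no $k$ vertices are pairwise adjacent. We write $G^{[k]}$ for $G$ with $k$ further loops at each vertex.

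Streinu and Theran \cite{ST} determined the rigid looped simple graphs for $d=2$. The following statement was conjectured in \cite{CGJN}, and proved there under the extra assumption $d\geq t(t-1)$.

\begin{thm}[\cite{JNT}]\label{thm:conj}
Let $G$ be a looped simple graph and let $d,t$ be positive integers with $d\geq 2t$. Then $G^{[d-t]}$ is rigid in $\R^d$ if and only if $G$ has a $t$-tight spanning subgraph.
\end{thm}

Jackson, Nixon and Tanigawa \cite{JNT} obtained this from a stronger result, Theorem~\ref{thm:main} below, which characterises independence whenever each vertex has at least $\lfloor d/2\rfloor$ loops. Deniz, Guler and Nixon \cite{DGN} have recently used their characterisation to derive a rank formula and sufficient conditions for rigidity. The purpose of this note is to give a short proof of Theorem~\ref{thm:main}.

We keep two ideas from \cite{JNT}. One is that a redundant generic loop fixes its vertex \cite[Lemma~3.1]{JNT}, which we obtain by changing a single normal vector. The other is that pinned independence comes down to a degree count, apart from a regular case which needs a $1$-extension \cite[Lemma~2.2]{JNT}. The new step is to orient the graph and then pin exactly those vertices which no infinitesimal motion moves. The rank can then be read off directly. This replaces the inductions, the reduction of tight subgraphs and the circuit exchanges of \cite{JNT}. The only result we quote is Hall's theorem.

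\section{Stresses in pinned frameworks}

Let $(G,p)$ be a bar-joint framework in $\R^d$, where $G=(V,E)$ and $d\geq 2$. A map $\omega:E\to\R$ is \emph{in equilibrium} at a vertex $v$ if
\[
\sum_{u\in N(v)}\omega_{uv}(p_v-p_u)=0,
\]
that is, if the combination of the rows of $R(G,p)$ with coefficients $\omega$ vanishes in the columns of $v$. It is a \emph{stress} if it is in equilibrium at every vertex. If $p$ is generic, then any $d$ or fewer of the vectors $p_v-p_u$, $u\in N(v)$, are linearly independent. Hence, for generic $p$,
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{a map in equilibrium at $v$ either vanishes on all edges at $v$, or is non-zero on at least $d+1$ of them.}
\end{equation}

Our first lemma is known; Jackson and Jord\'an \cite{JJ} prove a more general result on graphs of bounded degree. We include a proof, using the collinear placement familiar from $1$-extensions \cite{TW}.

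\begin{lem}\label{lem:reg}
Let $H$ be a connected, $(d+1)$-regular, $K_{d+2}$-free simple graph and let $p$ be generic. Then $(H,p)$ has no non-zero stress.
\end{lem}

\begin{proof}
Let $v$ be a leaf of a spanning tree of $H$. Since $H$ is $K_{d+2}$-free, $v$ has non-adjacent neighbours $x,y$. The graph $H'=H-v+xy$ is connected and has maximum degree $d+1$, and a third neighbour $z$ of $v$ has degree $d$ in $H'$. By \eqref{eq:star}, a stress of $(H',p)$ vanishes on all edges at $z$, and if it vanishes on one edge at a vertex then it vanishes on all edges at that vertex. So $(H',p)$ has no non-zero stress.

Obtain $p'$ from $p$ by moving $v$ to $\frac12(p_x+p_y)$, and let $\omega$ be a stress of $(H,p')$. The $d$ vectors $p'_v-p_u$, $u\in N(v)\setminus\{y\}$, are linearly independent, and $p'_v-p_y=-(p'_v-p_x)$. Equilibrium at $v$ therefore gives $\omega_{vx}=\omega_{vy}$, and $\omega_{vu}=0$ for all other neighbours $u$. Deleting $v$ and giving $xy$ the weight $\frac12\omega_{vx}$ now turns $\omega$ into a stress of $(H',p)$, so $\omega=0$. Thus $R(H,p')$ has independent rows, and hence so does $R(H,p)$.
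\end{proof}

In the next lemma no equilibrium is required outside $X$, so the vertices outside $X$ can be regarded as pinned.

\begin{lem}\label{lem:pin}
Let $G=(V,E)$ be a $K_{d+2}$-free simple graph, oriented so that every out-degree is at most $\lceil d/2\rceil$. Let $p$ be generic and $X\subseteq V$. Then the rows of $R(G,p)$ belonging to edges with tail in $X$ are linearly independent when restricted to the columns of $X$.
\end{lem}

\begin{proof}
Let $\omega$ be a dependence among these restricted rows, so that $\omega$ is in equilibrium at each vertex of $X$. Let $F$ be its support and let $Y\subseteq X$ be the set of tails of the edges in $F$. By \eqref{eq:star} and the bound on the out-degrees,
\[
(d+1)|Y|\leq\sum_{v\in Y}\deg_F(v)\leq 2|F|\leq 2\lceil d/2\rceil|Y|\leq(d+1)|Y|.
\]
Equality holds throughout, so each edge of $F$ has both ends in $Y$ and the graph $(Y,F)$ is $(d+1)$-regular. Then $\omega$ is a non-zero stress on each component of $(Y,F)$, and Lemma~\ref{lem:reg} forces $F=\emptyset$.
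\end{proof}

\section{Linearly constrained frameworks}

Hall's theorem \cite{Hall} states that a finite family of sets has distinct representatives if every $k$ of its members have at least $k$ elements in their union, for all $k$. We use it to orient a sparse graph, as in the theorem of Hakimi \cite{Hak}.

\begin{thm}[\cite{JNT}]\label{thm:main}
Let $d\geq2$ and let $G=(V,E,L)$ be a looped simple graph with at least $\lfloor d/2\rfloor$ loops at each vertex. Then $G$ is independent in $\R^d$ if and only if it is $d$-sparse and $K_{d+2}$-free.
\end{thm}

\begin{proof}
Fix a generic framework $(G,p,q)$ and put $R=R(G,p,q)$.

The rows of the edges and loops induced by a set $X\subseteq V$ are supported on $d|X|$ columns, so independence implies $d$-sparsity. The points of a copy of $K_{d+2}$ have a non-zero affine dependence $\lambda$, and $\omega_{uv}=\lambda_u\lambda_v$ is a non-zero stress on that copy. So independence also implies that $G$ is $K_{d+2}$-free.

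Conversely, let $G$ be $d$-sparse and $K_{d+2}$-free. Sparsity is Hall's condition for representing each edge or loop by one of $d$ copies of an incident vertex. Hence we can assign each edge and loop to an incident vertex so that no vertex receives more than $d$ of them. Direct each edge away from the vertex it is assigned to. Since a vertex receives all of its loops, its out-degree is at most $\lceil d/2\rceil$.

Let $X$ be the set of vertices $v$ such that $\dot p_v\neq0$ for some infinitesimal motion $\dot p$ of $(G,p,q)$, and let $M$ be the submatrix of $R$ formed by the columns of $X$. All infinitesimal motions vanish outside $X$, so $R$ and $M$ have the same nullity. Thus
\begin{equation}\label{eq:rank}
\rank R=d|V\setminus X|+\rank M.
\end{equation}

No loop $\ell$ at a vertex $v\in X$ occurs in a dependence among the rows of $M$. For otherwise, deleting the row of $\ell$ would preserve the rank of $M$. Choose an infinitesimal motion $\dot p$ with $\dot p_v\neq0$, and change $q_\ell$ to $\dot p_v$. The new row of $\ell$ is not orthogonal to $\dot p|_X$, whereas all the other rows are. So the rank of $M$ has increased, which is impossible because $(p,q)$ was generic.

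By Lemma~\ref{lem:pin}, the rows of $M$ belonging to edges assigned to $X$ are independent. By the previous paragraph, they remain independent when we add the rows of the loops assigned to $X$. So $\rank M$ is at least the number of edges and loops assigned to $X$. At most $d|V\setminus X|$ are assigned to the other vertices, and \eqref{eq:rank} gives $\rank R\geq|E|+|L|$.
\end{proof}

The characterisations of rigidity follow by extending a set of loops to a basis, as in \cite{JNT}.

\begin{thm}[\cite{JNT}]\label{thm:rigid}
Let $d$ and $G$ be as in Theorem~\ref{thm:main}. Then $G$ is rigid in $\R^d$ if and only if it has a $d$-tight, $K_{d+2}$-free spanning subgraph with at least $\lfloor d/2\rfloor$ loops at each vertex.
\end{thm}

\begin{proof}
Such a subgraph supplies $d|V|$ independent rows, by Theorem~\ref{thm:main}. If $G$ is rigid, select $\lfloor d/2\rfloor$ loops at each vertex. Their rows are generically independent and so extend to a row basis, which has size $d|V|$. By Theorem~\ref{thm:main}, this basis is a subgraph of the required kind.
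\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
The rows of the added loops are generically independent. So $G^{[d-t]}$ is rigid if and only if $H^{[d-t]}$ is independent for some spanning subgraph $H$ of $G$ with $t|V|$ edges and loops. As $d-t\geq\lfloor d/2\rfloor$, Theorem~\ref{thm:main} shows that $H^{[d-t]}$ is independent exactly when $H$ is $t$-tight and $K_{d+2}$-free. The last condition follows from $t$-sparsity, because $\binom{d+2}{2}>t(d+2)$.
\end{proof}

The same argument covers $d=2t-1\geq 3$, where the $t$-tight subgraph must also be required to be $K_{d+2}$-free.

\section{Remarks and open questions}

\noindent
1. When $d$ is even, the count in Lemma~\ref{lem:pin} gives $Y=\emptyset$ at once, and Lemma~\ref{lem:reg} is not needed. The proof of sufficiency in Theorem~\ref{thm:main} then uses no property of $p$ other than \eqref{eq:star}. It therefore applies to every $p$ in general position, provided that the coordinates of $q$ are algebraically independent over $\bQ(p)$.

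\medskip\noindent
2. Two problems are posed in \cite{JNT}: to allow prescribed, non-generic normals, and to characterise global rigidity under the same assumption on the loops. Our proof does not settle either of them. In particular, it relies on the freedom to change one normal at a time.

\end{document}
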